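# Connected Vertex Cover in graphs with a forbidden linear forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Paesani and Paulusma proved that Weighted Connected Vertex Cover is solvable in polynomial time on $(sP_1+P_5)$-free graphs. We extend this to $(sP_1+P_6)$-free graphs, and prove the same for $sP_3$-free graphs. We also give an $n^{O(\log^2 n)}$-time algorithm for $P_t$-free graphs, for every fixed $t$. Consequently, on $H$-free graphs the problem is solvable in quasi-polynomial time if $H$ is a linear forest, and is NP-hard otherwise.

## 1. Introduction

Weighted Connected Vertex Cover (WCVC) asks for a minimum-weight vertex cover that induces a connected subgraph. Weights are non-negative rationals. Running times suppress a factor polynomial in their encoding length.

### Previous results

The unweighted problem is NP-complete on $H$-free graphs unless $H$ is a linear forest (Munaro [15]; see [3]). It is solvable in polynomial time on $sP_2$-free graphs (Chiarelli et al. [3]) and on $(sP_1+P_5)$-free graphs (Johnson, Paesani and Paulusma [10]). The latter result also holds with weights [10], and with prescribed vertices in the cover [4]. To my knowledge these are the best previous results for $H$-free graphs.

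The paper [10] asks for the complexity on $P_6$-free graphs, noting that even the $(P_2+P_3)$-free case is open. It also asks whether the problem is NP-complete on $P_t$-free graphs for some $t$.

More is known without the connectivity requirement. Weighted Vertex Cover is solvable in polynomial time on $(sP_1+P_6)$-free graphs [9] and on $sP_3$-free graphs [2]. On $P_t$-free graphs it is solvable in quasi-polynomial time [8], and in fact in time $n^{O(\log^2 n)}$ [16].

### New results

**Theorem 1.** For every $s\ge0$, WCVC is solvable in polynomial time on $(sP_1+P_6)$-free graphs.

**Theorem 2.** For every $s\ge1$, WCVC is solvable in polynomial time on $sP_3$-free graphs.

**Theorem 3.** For every $t$, WCVC is solvable in time $n^{O(\log^2 n)}$ on $n$-vertex $P_t$-free graphs.

Theorem 1 strengthens the main theorem of [10] and answers its first question. Theorem 2 strengthens the result of [3]. Theorem 3 answers the second question negatively, unless all of NP is solvable in quasi-polynomial time. Every linear forest is an induced subgraph of a path, so the dichotomy in the abstract follows.

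Adding a universal vertex of weight zero reduces Weighted Vertex Cover to WCVC. This preserves $H$-freeness for every linear forest $H$ with at least four vertices. So a polynomial algorithm for any further linear forest would also give one for Weighted Vertex Cover, and I know of no such case. The polynomials in Theorems 1 and 2 have very large degree.

The main new ingredient concerns $P_6$-free graphs. We show that only polynomially many connectivity patterns occur in a suitably ordered dynamic program over the bags of Grzesik et al. [9], although these bags have unbounded size.

## 2. Preliminaries

We identify components with their vertex sets. Two disjoint sets are *adjacent* if an edge joins them, and *anticomplete* otherwise. A set $K$ *dominates* $Z$ if $Z\subseteq N[K]$. A component $C$ of $G-Z$ is *full* if $N(C)=Z$. A *minimal separator* is a nonempty set with at least two full components. A *module* is a set $M$ such that every vertex outside $M$ is complete or anticomplete to $M$.

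If $H$ is a linear forest, edge contraction preserves $H$-freeness. Indeed, an induced $H$ in $G/e$ lifts to an induced copy in $G$ of either $H$, or $H$ with one path lengthened by a vertex.

### 2.1 Reformulation

Apart from trivial cases, the input graph is connected, and we can try every choice of one vertex $r$ of the cover.

An *instance* $(G,U,r)$ consists of a connected weighted graph $G$, a set $U\subseteq V(G)$ and a vertex $r\notin U$. A set $I\subseteq U$ is *feasible* if it is independent and $G-I$ is connected. It suffices to find a feasible set of maximum weight. We use three operations.

- *Forbidding* $Y$ replaces $U$ by $U\setminus Y$.
- *Committing* an independent set $Z\subseteq U$ replaces $G,U$ by $G-Z,\ U\setminus N[Z]$. The new feasible sets are the sets $I\setminus Z$ with $I\supseteq Z$ feasible. If such an $I$ exists, then $G-Z$ is connected.
- *Contracting* replaces each component of $G-U$ by one vertex. This does not change the feasible sets.

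To *guess* an object means to try all possibilities and keep the best feasible result.

### 2.2 Pieces and tables

A *piece* is a triple $\Pi=(W,X,U)$, where $X$ and $U$ are disjoint subsets of $W\subseteq V(G)$. We call $X$ its *boundary*. A *solution* is an independent set $I\subseteq U$ such that every component of $G[W\setminus I]$ meets $X$. Its *signature* is the partition of $X$ induced by these components. Thus the feasible sets are exactly the solutions of $(V(G),\{r\},U)$.

A *table* is a set of solutions with distinct signatures. It *represents* a solution $I$ if it contains a solution with the same signature and at least the same weight. It is *complete* if it represents every solution. Whenever we generate solutions, we keep only a heaviest one of each signature.

**Lemma 4 (gluing).** Let $\Pi=(W,X,U)$ and $\Pi_j=(W_j,X_j,U_j)$, for $j=1,2$, be pieces with
$$G[W]=G[W_1]\cup G[W_2],\quad W_1\cap W_2\subseteq X_1\cap X_2,\quad X\subseteq X_1\cup X_2,\quad U=U_1\cup U_2 .$$

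(a) If $I$ is a solution of $\Pi$, then $I\cap W_j$ is a solution of $\Pi_j$.

(b) From tables for $\Pi_1$ and $\Pi_2$ we can compute a table for $\Pi$ that represents every solution whose two restrictions are represented. The time is polynomial in $n$ and the table sizes.

*Proof.* (a) We have $I\cap W_j\subseteq U_j$. A component of $G[W_1\setminus I]$ that avoids $X_1$ also avoids $W_2$ and $X$. It is then a component of $G[W\setminus I]$ avoiding $X$, which is impossible. The case $j=2$ is symmetric.

(b) Let $I_1,I_2$ be solutions of $\Pi_1,\Pi_2$. They are disjoint and anticomplete. Every component of $G[W\setminus(I_1\cup I_2)]$ meets $X_1\cup X_2$, and the induced partition of $X_1\cup X_2$ is generated by the two signatures. So these signatures determine whether $I_1\cup I_2$ is a solution of $\Pi$, and if so, its signature. It suffices to try all pairs of entries. ∎

Taking $W_2=\emptyset$ lets us shrink the boundary of a piece.

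### 2.3 Results used

A *minimal triangulation* of $G$ is an edge-minimal chordal supergraph on $V(G)$.

**Theorem A** (Grzesik, Klimošová, Pilipczuk, Pilipczuk [9]). Given a $P_6$-free graph $G$, one can compute in polynomial time a family $\mathcal F$ of vertex sets with the following property. For every maximal independent set $I$, some minimal triangulation of $G$ adds no edge incident with $I$ and has all its maximal cliques in $\mathcal F$. Moreover, a maximum-weight independent set of $G$ can be found in polynomial time.

**Theorem B** (Bouchitté, Todinca [1]; see also [9, Section 2]). Let $\Omega$ be a maximal clique of a minimal triangulation $G^+$ of a connected graph $G$, and let $D$ be a component of $G-\Omega$. With neighbourhoods taken in $G$:

1. $G-N(D)$ has a full component other than $D$;
2. $G^+$ has a maximal clique $\Omega^*$ with $N(D)\subsetneq\Omega^*\subseteq N[D]$.

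**Theorem C** (Matoušek's $(p,q)$-theorem [14]). For all $p\ge q\ge 2$ there is an $h$ with the following property. Let $\mathcal S$ be a finite family of nonempty sets of dual VC-dimension less than $q$; that is, no $q$ members have all $2^q$ cells of their Venn diagram nonempty. If among any $p$ members some $q$ have a common element, then some set of at most $h$ elements meets every member.

**Theorem D** (Galby, Lima, Munaro, Nikabadi [7, Lemma 8], building on [13, 2]). For fixed $s$, given an $sP_3$-free graph, one can compute in polynomial time a family of vertex sets, each inducing a disjoint union of cliques, such that every independent set lies in some member.

## 3. $P_6$-free graphs

Throughout this section $G$ is $P_6$-free.

### 3.1 Independent minimal separators

Steps 1–3 of the next proof adapt arguments from [9]. A related bound for graphs of bounded clique number appears in [17].

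**Lemma 5.** An $n$-vertex $P_6$-free graph has $O(n^{10})$ independent minimal separators.

*Proof.* Let $Z$ be one, with full components $A$ and $B$. If a set $K\subseteq A$ with $|K|\le3$ dominates $Z$, then $B$ is a component of $G-N[K]$ and $Z=N(B)$. There are $O(n^4)$ such separators. So assume that neither $A$ nor $B$ contains such a set.

*Step 1. For $z\in Z$, each component of $G[A\setminus N(z)]$ is a module of $G[A]$.*

Otherwise there is an induced path $z,a,a',a''$ with $a,a',a''\in A$. Some $z'\in Z$ has no neighbour in $\{a,a',a''\}$. A shortest $z'$–$z$ path with interior in $B$ extends our path to an induced path on at least six vertices, a contradiction.

*Step 2. Some edge of $G[A]$ dominates $A$, and likewise for $B$.*

Note that $|A|\ge4$. For every edge of $G[A]$, some $z\in Z$ is adjacent to neither end. By Step 1, the edge lies in a connected module of $G[A]$ other than $A$.

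Take a maximal connected module $M\ne A$ and an edge $uv$ of $G[A]$ with $u\in M$ and $v\notin M$. Let $M'\ne A$ be a connected module containing $u$ and $v$. Then $M\cup M'$ is a connected module, so it equals $A$. Choose $u'\in M\setminus M'$. The vertex $v$ is complete to $M$. In particular $u'$ is adjacent to $v$, so $u'$ is complete to $M'$. Thus $u'v$ dominates $A$.

*Step 3. There are connected sets $A_0\subseteq A$ and $B_0\subseteq B$, of size at most three, which dominate $A$ and $B$ respectively and together dominate $Z$.*

Start with dominating edges $a_1a_2$ and $b_1b_2$. Suppose they do not dominate $Z$. Among the undominated vertices of $Z$, choose $z$ with $N(z)\cap A$ inclusion-minimal. Add neighbours $a_3\in A$ and $b_3\in B$ of $z$ to obtain $A_0$ and $B_0$. We may assume $b_3$ is adjacent to $b_1$.

Suppose some $z'\in Z$ is still undominated. As $a_3\in N(z)\setminus N(z')$, minimality gives a vertex $a\in A$ adjacent to $z'$ but not to $z$. The set $A_0$ lies in one component of $G[A\setminus N(z')]$, and $a$ has a neighbour in $A_0$. So $a$ is adjacent to $a_3$ by Step 1. Now $z',a,a_3,z,b_3,b_1$ is an induced $P_6$, a contradiction.

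*Step 4. Each of the $O(n^6)$ pairs $(A_0,B_0)$ arises from $O(n^4)$ separators.*

Put $L=N[A_0]\setminus N[B_0]$ and $R=N[B_0]\setminus N[A_0]$. Let $\Gamma$ be the bipartite graph of edges between $L$ and $R$. For every $Z$ that gives this pair,
$$N[A_0]\cap N[B_0]\subseteq Z\subseteq N[A_0]\cup N[B_0],\qquad A=L\setminus Z,\qquad B=R\setminus Z .$$
Since $A$ and $B$ are full, no isolated vertex of $\Gamma$ lies in $Z$. Since $Z$ is independent and separates $A$ from $B$, every edge of $\Gamma$ has exactly one end in $Z$. So in each nontrivial component of $\Gamma$, the set $Z$ takes exactly the $L$-side or exactly the $R$-side. These choices determine $Z$.

Suppose that in three components one such separator takes the $L$-side and another takes the $R$-side. Choose an edge $l_jr_j$ in each, with $l_j\in L$. Both separators are independent, so these edges form an induced matching in $G$. It is disjoint from $A_0\cup B_0$. Contract $A_0$ to $\alpha$ and $B_0$ to $\beta$. Then $l_2,\alpha,l_1,r_1,\beta,r_3$ is an induced $P_6$, a contradiction. Hence any two of the separators differ in at most four components of $\Gamma$. ∎

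### 3.2 Combs

Let $I\subseteq W\subseteq V(G)$ with $I$ independent. Call $z\in I$ *bridging* if it is adjacent to at least two components of $G[W\setminus I]$. A *comb of order $k$* in $(W,I)$ consists of pairs $(z_1,Q_1),\dots,(z_k,Q_k)$ such that:

- each $z_j$ is bridging and each $Q_j$ is a component of $G[W\setminus I]$;
- $z_j$ is adjacent to $Q_l$ if and only if $j=l$.

Combs can be *restricted*. Suppose $W'\subseteq W$ contains every $N[z_j]\cap W$, and $Q'_j\subseteq Q_j$ is a component of $G[W'\setminus I]$ adjacent to $z_j$. Then the pairs $(z_j,Q_j')$ form a comb in $(W',I\cap W')$.

**Lemma 6.** Let $(W,X,U)$ be a piece such that, for every solution $I$, there is no comb of order $k+1$ in $(W,I)$. Then the solutions have $n^{O(k^2)}$ distinct signatures.

*Proof.* Let $I$ be a solution and let $I^*$ be its set of bridging vertices. Consider a minimal family of components of $G[W\setminus I]$ that dominates a given subset of $I^*$. Each member has a private neighbour in that subset. This gives a comb, so the family has at most $k$ members.

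Apply this first to $I^*$. Then, for each chosen component $Q$, apply it to $I^*\cap N(Q)$, using only components other than $Q$. This covers $I^*$ by at most $k^2$ sets $I\cap N(Q)\cap N(Q')$ with $Q\ne Q'$.

For each such pair, choose a minimal subset of $I$ separating $Q$ from $Q'$ in $G[W]$. It is an independent minimal separator of $G[W]$, and it contains $I\cap N(Q)\cap N(Q')$. The union $I'$ of these separators satisfies $I^*\subseteq I'\subseteq I$.

The vertices of $I\setminus I'$ are pairwise nonadjacent and not bridging, so restoring them merges no components. Thus $I'$ determines the signature of $I$. By Lemma 5, there are $n^{O(k^2)}$ possibilities for $I'$. ∎

**Lemma 7.** Let $(z_j,Q_j)_{j=1,2,3}$ be a comb in $(W,I)$. Let $C$ be a connected set, disjoint from $W$, that is adjacent to every $Q_j$ and to no $z_j$. Then $N(z_j)\cap W\subseteq N(C)$ for some $j$.

*Proof.* Contract $C$ to a vertex $b$. For each $j$ take a shortest $z_j$–$b$ path with interior in $Q_j$. Any two of these together form an induced path. So each has exactly one interior vertex, which we call $c_j$.

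We claim that every neighbour $y\in W\setminus Q_j$ of $z_j$ is adjacent to $b$. Say $j=1$, and suppose not. The vertex $y$ lies in a component of $G[W\setminus I]$ other than $Q_1,Q_2,Q_3$. If $y$ is not adjacent to $z_2$, then $y,z_1,c_1,b,c_2,z_2$ is an induced $P_6$. Otherwise $z_2,y,z_1,c_1,b,c_3$ is one. This proves the claim.

Now suppose each $z_j$ has a neighbour $x_j\in W$ that is not adjacent to $b$. By the claim, $x_j\in Q_j$. The vertices $x_2$ and $c_2$ are adjacent, as otherwise $x_2,z_2,c_2,b,c_1,z_1$ is an induced $P_6$. Since $z_1$ is bridging, it has a neighbour $y\in W\setminus Q_1$. Then $x_1,z_1,y,b,c_2,x_2$ is an induced $P_6$, a contradiction. ∎

### 3.3 An ordering lemma

The decomposition in the next proof is of the kind studied by Fouquet, Giakoumakis and Vanherpe [6].

**Lemma 8.** Let $\Gamma$ be a $P_6$-free bipartite graph with sides $\mathcal D$ and $\mathcal T$. In polynomial time we can order $\mathcal D$ as $d_1,\dots,d_m$ so that, for every $i$, there is no induced matching of size three between $\{d_1,\dots,d_i\}$ and $N(\{d_{i+1},\dots,d_m\})$.

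*Proof.* We use induction on $|V(\Gamma)|$. If $\Gamma$ has no induced matching of size three, any order works. If $\Gamma$ is disconnected, concatenate orders of its components.

Otherwise $\Gamma$ is connected and has an induced matching $u_1v_1,u_2v_2,u_3v_3$ with $u_j\in\mathcal D$. Let $M$ be its vertex set. As long as possible, add one or two vertices to $M$ while keeping $\Gamma[M]$ disconnected and without isolated vertices. Put $R=V(\Gamma)\setminus N[M]$. Then $R$ is independent, and every $x\in N(M)$ is adjacent to all components of $\Gamma[M]$.

Every $x\in N(M)$ is complete to the vertices of $M$ on the opposite side. Otherwise an induced path with three edges runs from $x$ into one component of $\Gamma[M]$. An induced path with two edges runs from $x$ into any other component, and together they form an induced $P_6$.

Also, any $x\in N(M)\cap\mathcal D$ and $y\in N(M)\cap\mathcal T$ are adjacent. Otherwise $v_2,x,v_1,u_1,y,u_3$ is an induced $P_6$.

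Partition $V(\Gamma)$ into the proper subsets
$$V_1=(N(M)\cap\mathcal D)\cup(R\cap\mathcal T),\qquad V_2=M,\qquad V_3=(R\cap\mathcal D)\cup(N(M)\cap\mathcal T).$$
For $a<b$, the set $\mathcal D\cap V_a$ is complete to $\mathcal T\cap V_b$, and $\mathcal T\cap V_a$ is anticomplete to $\mathcal D\cap V_b$. Concatenate the recursively obtained orders for $\Gamma[V_1],\Gamma[V_2],\Gamma[V_3]$.

Suppose a forbidden matching exists at position $i$, and let $d_{i+1}\in V_a$. The $\mathcal D$-ends of the matching lie in parts of index at most $a$, and its $\mathcal T$-ends lie in parts of index at least $a$. An end outside $V_a$ would be adjacent to all three ends on the other side. So the matching lies in $V_a$. The neighbours of its $\mathcal T$-ends among $d_{i+1},\dots,d_m$ also lie in $V_a$. This contradicts the choice of the order for $\Gamma[V_a]$.

Each recursive step partitions the vertex set, so the running time is polynomial. ∎

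### 3.4 The algorithm

Let $(G,U,r)$ be an instance with $n\ge2$. The outer recursion follows the potential maximal clique method [1, 5, 12].

Compute the family $\mathcal F$ of Theorem A. Discard each $\Omega\in\mathcal F$ for which some component of $G-\Omega$ violates conclusion 1 of Theorem B. No maximal clique of a minimal triangulation is discarded.

A *block* is a pair $(D,X)$ of one of two kinds:

- the *top block* $(V(G)\setminus\{r\},\{r\})$;
- a pair $(D,N(D))$, where $D$ is a component of $G-\Omega$ for some $\Omega\in\mathcal F$.

For each block and each $Z\subseteq X\cap U$ with $|Z|\le1$, we compute a table for the piece
$$\Pi(D,X,Z)=\bigl((D\cup X)\setminus Z,\ X\setminus Z,\ (U\cap D)\setminus N(Z)\bigr).$$
Blocks are processed in increasing order of $|D|$.

Say that $\Omega\in\mathcal F$ *fits* $(D,X)$ if $X\subsetneq\Omega\subseteq D\cup X$. For each fitting $\Omega$, and each $Z'\subseteq\Omega\cap U$ with $|Z'|\le1$ and $Z'\cap X=Z$, do the following.

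Put $\Omega'=\Omega\setminus Z'$. Call the components of $G[\Omega']$ *terminals*, and the components of $G[D\setminus\Omega]$ *children*. Each child is a component of $G-\Omega$ and is smaller than $D$. Contracting every terminal and every child in $G[(D\cup X)\setminus Z']$ gives a $P_6$-free bipartite graph. Order the children as $D_1,\dots,D_m$ by Lemma 8.

For $0\le i\le m$ define $\Pi_i=(W_i,X_i,U_i)$ by
$$W_i=\Omega'\cup\bigcup_{j\le i}D_j,\qquad X_i=\Bigl(X\cup\bigcup_{j>i}N(D_j)\Bigr)\setminus Z',\qquad U_i=\Bigl(U\cap\bigcup_{j\le i}D_j\Bigr)\setminus N(Z').$$

The only possible solution of $\Pi_0$ is $\emptyset$, so a complete table for it is immediate. For $i\ge1$, obtain a table for $\Pi_i$ by gluing the tables for $\Pi_{i-1}$ and $\Pi(D_i,N(D_i),Z'\cap N(D_i))$. Lemma 4 applies, since these two pieces overlap exactly in $N(D_i)\setminus Z'$, which lies in both boundaries.

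Finally, add $Z'\setminus Z$ to each entry of the table for $\Pi_m$. This gives solutions of $\Pi(D,X,Z)$ with unchanged signatures. Insert them into the table for $\Pi(D,X,Z)$.

The output is the entry of the table for the top block.

**Correctness.** Every stored set is a solution of its piece. Let $I$ be an optimal feasible set. Apply Theorem A to a maximal independent set containing $I$, and let $G^+$ be the resulting triangulation. Each clique of $G^+$ contains at most one vertex of $I$.

Call a block *good* if it is the top block or arises from a maximal clique of $G^+$. Every good block is fitted by a maximal clique $\Omega$ of $G^+$. For the top block take one containing $r$, and otherwise use Theorem B. The children for this $\Omega$ give good blocks.

We prove the following by induction on $|D|$: if $(D,X)$ is good and $I\cap D$ is a solution of $\Pi(D,X,I\cap X)$, then the computed table represents $I\cap D$.

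Take $\Omega$ as above and $Z'=I\cap\Omega$. Then $I\cap W_m$ is a solution of $\Pi_m$. By Lemma 4(a), applied for $i=m,\dots,1$, all the sets $I\cap W_i$ and $I\cap D_i$ are solutions of their pieces. The sets $I\cap D_i$ are represented by induction. By Lemma 4(b), so is each $I\cap W_i$, and hence so is $I\cap D$.

Applied to the top block, this shows that the output is optimal.

**Running time.** There are polynomially many choices of $(D,X,Z,\Omega,Z')$. So it suffices to bound the size of the tables for the pieces $\Pi_i$. Lemma 6 and the next lemma give a polynomial bound.

**Lemma 9.** If $I$ is any solution of $\Pi_i$, then $(W_i,I)$ has no comb of order $27$.

*Proof.* Suppose $(z_j,Q_j)_{j\le27}$ is a comb. Each $z_j$ lies in a child $E_j\in\{D_1,\dots,D_i\}$. As $z_j\notin N(Z')$, we have
$$N[z_j]\subseteq N[E_j]\setminus Z'\subseteq E_j\cup\Omega'\subseteq W_i .$$

*Step 1. We may assume that each $z_j$ is joined to a vertex $t_j\in X_i$ by a path with at most two edges in $G[Q_j\cup\{z_j\}]$.*

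Suppose this fails for $j$. Since $Q_j$ meets $X_i$, there is an induced path $z_j,q,q',q''$ with $q,q',q''\in Q_j$. Let $Q'$ be another component of $G[W_i\setminus I]$ adjacent to $z_j$.

Our path cannot be extended beyond $z_j$ to an induced $P_6$. Hence $z_j$ is complete to $Q'$, and no $z_l$ with $l\ne j$ is adjacent to $Q'$. So replacing $Q_j$ by $Q'$ preserves the comb. As $Q'$ meets $X_i$, the required path now exists.

Let $T_j\subseteq Q_j$ be the terminal containing $t_j$. The path from $z_j$ to $t_j$ lies in $E_j\cup T_j$. In particular, $E_j$ is adjacent to $T_j$.

*Step 2. At most two of the $Q_j$ meet $X$.*

For the top block this holds because $|X|=1$. Otherwise let $C\ne D$ be a full component of $G-X$. If three of the $Q_j$ meet $X$, then Lemma 7 applies to them and $C$. But $D$ is connected and contains all the $z_j$. So each $z_j$ has a neighbour in $D$, and this neighbour lies in $W_i\setminus N(C)$. This contradicts Lemma 7.

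*Step 3. No child $E$ contains three of the $z_j$.*

Otherwise restrict these three pairs to $W'=N[E]\setminus Z'$, obtaining components $Q_j'$. Each $Q'_j$ meets $N(E)$, since otherwise it would be a component of $G[W_i\setminus I]$ avoiding $X_i$. Let $C\ne E$ be a full component of $G-N(E)$. Each of the three vertices $z_j$ has a neighbour in $E$, and hence outside $N(C)$. This again contradicts Lemma 7.

*Step 4. Counting.*

By Steps 2 and 3, we can keep 13 indices for which the children $E_j$ are distinct and $t_j\notin X$. For these indices, each $T_j$ is adjacent to one of $D_{i+1},\dots,D_m$.

Draw an arc $l\to j$ if $l\ne j$ and $E_l$ is adjacent to $T_j$. By the choice of the order of the children, any three indices span an arc.

If $E_l=\{z_l\}$, then $l$ has no outgoing arc, by the definition of a comb. So at most two indices have $|E_l|=1$. Delete them. At least 11 indices remain.

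Among the remaining indices, every out-degree is at most two. Indeed, suppose $l\to1,2,3$. Restrict the pairs $1,2,3$ to $\Omega'\cup E_1\cup E_2\cup E_3$, taking for $Q_j'$ the component that contains $T_j$. It is adjacent to $z_j$ by Step 1. Lemma 7 now applies with $C=E_l$. But each $z_j$ has a neighbour in $E_j$, which is anticomplete to $E_l$, a contradiction.

A digraph of maximum out-degree at most two has a 4-degenerate, hence 5-colourable, underlying graph. So some three of the remaining indices span no arc, a contradiction. ∎

We have proved the following.

**Proposition 10.** An optimal feasible set of a $P_6$-free instance can be found in polynomial time.

## 4. Proof of Theorem 1

**Lemma 11.** Let $t\ge2$, $q=2^t$ and $p\ge q$. There is an $h$ with the following property. Let $J$ and $L$ be disjoint vertex sets in a $P_t$-free graph. Suppose that $J$ is independent, and that $N(c)\cap L$ is nonempty and independent for every $c\in J$. Then either

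1. some set of at most $h$ vertices of $L$ dominates $J$; or
2. there is a set $J_0\subseteq J$ of size $p$ in which every vertex of $L$ has fewer than $q$ neighbours.

*Proof.* By Theorem C, it suffices to show that the subsets $N(c)\cap L$ of $L$ have dual VC-dimension less than $q$.

Suppose $2^t$ of them have all Venn cells nonempty. Index the corresponding vertices as $c_S$, for $S\subseteq\{1,\dots,t\}$. For each $i$ choose $a_i\in L$ that is adjacent to $c_S$ exactly when $i\in S$. All the $a_i$ are neighbours of $c_{\{1,\dots,t\}}$, so they are pairwise nonadjacent. Then $a_1,c_{\{1,2\}},a_2,\dots,c_{\{t-1,t\}},a_t$ is an induced path on $2t-1$ vertices, a contradiction. ∎

Let $(G,U,r)$ be an $(sP_1+P_6)$-free instance with an optimal feasible set $I$. Note that $G$ is $P_t$-free for $t=2s+6$. By Proposition 10, we may assume that $G$ contains an induced $P_6$. This path, together with a maximal independent set outside its closed neighbourhood, forms a dominating set $K$ with $|K|\le s+5$.

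**Reduction to a domination condition.** This step follows [10]. Let $Y$ consist of $r$ and shortest paths in $G-I$ from $r$ to the vertices of $K\setminus I$. Then $Y$ is connected and has size $O(s^2+1)$. Guess $Y$ and $K\cap I$. Commit $K\cap I$, forbid $Y$, and contract. We keep the names $G,U,I$ for the resulting objects.

Let $y$ be the vertex into which $Y$ was contracted, and put $J=V(G)\setminus(U\cup\{y\})$. The set $J\cup\{y\}$ is independent. The vertex $y$ is complete to $U$, because $K$ was dominating. Hence an independent set $I'\subseteq U$ is feasible if and only if
$$\text{every } c\in J \text{ has a neighbour in } U\setminus I'. \tag{1}$$
The condition for $c$ is automatic if $N(c)$ contains an edge. Delete all such vertices $c$.

Apply Lemma 11 to $J$ and $L=U\setminus I$, with $p=6q+s$. The algorithm tries both outcomes.

**Outcome 1.** Guess a set $L_0\subseteq L$ of size at most $h$ that dominates $J$. By (1), every independent subset of $U\setminus L_0$ is feasible. So it suffices to find a maximum-weight independent set in $G[U\setminus L_0]$. Such a set either has fewer than $s$ vertices, or we can guess $s$ of its vertices and delete their closed neighbourhoods. The remaining graph is $P_6$-free, and Theorem A applies.

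**Outcome 2.** Guess $J_0$. Let $Z$ be the set of vertices of $U$ with at least $q$ neighbours in $J_0$. Then $Z\subseteq I$, and we commit $Z$.

We claim that $G-Z$ is $P_6$-free. Suppose it contains an induced six-vertex path $P$. Every vertex of $P$ has two adjacent non-neighbours on $P$, while the non-neighbours of $y$ are independent. So $P$ avoids $y$. Each vertex of $P$ therefore has fewer than $q$ vertices of $J_0$ in its closed neighbourhood. Thus at least $s$ vertices of $J_0$ lie outside $N[P]$. This gives an induced $sP_1+P_6$, a contradiction.

Proposition 10 now solves the instance.

There are polynomially many guesses. We discard any guess for which a property required above fails. Every remaining guess yields a feasible set, and the correct guess yields an optimal one. ∎

## 5. Proof of Theorem 2

Let $(G,U,r)$ be an $sP_3$-free instance with an optimal feasible set $I$. Guess a member of the family in Theorem D that contains $I$. Forbid its complement, and contract. Now $T=V(G)\setminus U$ is independent, and every component of $G[U]$ is complete. We call these components *cliques*. Our aim is to find a boundary with boundedly many components whose removal leaves very simple parts.

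**Step 1.** Obtain $\Gamma$ from $G-I$ by contracting each nonempty set $K\setminus I$, where $K$ is a clique. Then $\Gamma$ is bipartite, with sides $T$ and, say, $L$. It is $sP_3$-free, and hence $P_{4s}$-free. Let $J$ be the set of vertices of $T$ that have degree at least two in $\Gamma$. Apply Lemma 11 with $t=4s$ and $p=4qs$.

Outcome 2 is impossible. To see this, choose two neighbours of each $c\in J_0$. For $c'\neq c$ in $J_0$, draw an arc $c\to c'$ if a chosen neighbour of $c$ is adjacent to $c'$. Out-degrees are less than $2q$, so the underlying graph is $4q$-colourable. Hence some $s$ vertices span no arc. With their chosen neighbours they induce $sP_3$.

So some $L_0\subseteq L$ of size at most $h$ dominates $J$. The vertices of $T\setminus N_\Gamma(L_0)$ have degree at most one in $\Gamma$. Since $\Gamma$ is $sP_3$-free, fewer than $s$ vertices of $L$ have two or more neighbours among them. Add these vertices to $L_0$.

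Guess the at most $h+s$ cliques corresponding to $L_0$, and let $F$ be their union. Guess $I\cap F$, which has at most one vertex in each clique. Put $Y=F\setminus I$ and $T_1=T\setminus N(Y)$. Then
$$|N(K\setminus I)\cap T_1|\le1\quad\text{for every clique }K. \tag{2}$$

**Step 2.** Let $Z$ consist of $I\cap F$ and all vertices of $U$ with at least two neighbours in $T_1$. By (2), $Z\subseteq I$. Since $|K\cap I|\le1$, each set $K\setminus Z$ has at most two neighbours in $T_1$.

Greedily choose a maximal family of cliques $K$ for which the sets $N(K\setminus Z)\cap T_1$ have size two and are pairwise disjoint. Each chosen $K\setminus Z$, together with its two neighbours, induces a connected non-complete graph, and so contains an induced $P_3$. These graphs are pairwise anticomplete. So the family has fewer than $s$ members.

Remove the chosen pairs and $r$ from $T_1$, and call the result $T_2$. By maximality, every set $K\setminus Z$ has at most one neighbour in $T_2$.

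**Step 3.** Put $X=Y\cup(T\setminus T_2)$ and $U'=U\setminus(N[Z]\cup Y)$. The graph $G[X]$ has at most $h+3s+1$ components. Each component $A$ of $G-Z-X$ consists of at most one vertex of $T_2$ and some sets $K\setminus Z$. Discard any guess for which this fails or $Z$ is not independent.

We compute a complete table for $(V(G)\setminus Z,X,U')$. For a component $A$, put $X_A=X\cup(A\cap T_2)$. For each set $K'=K\setminus Z$ in $A$, the piece $(X_A\cup K',X_A,U'\cap K')$ has at most $n+1$ solutions, which we list. Starting from $(X_A,X_A,\emptyset)$, glue these pieces together and then shrink the boundary to $X$. Finally, glue the results over all $A$.

Every boundary used induces boundedly many components, so all tables have bounded size. The computation therefore takes polynomial time.

The set $I\setminus Z$ is a solution whose signature has one class. Conversely, adding $Z$ to any solution with this signature gives a feasible set. So the entry with this signature yields an optimum. ∎

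## 6. Proof of Theorem 3

We follow the branching approach of Gartland and Lokshtanov [8], with a potential that counts induced paths as in Pilipczuk, Pilipczuk and Rzążewski [16]. The new difficulty is that vertices forced into the cover cannot be deleted, since they affect connectivity. We instead move them into the boundary in connected groups.

Fix $t\ge3$ and let $G$ be $P_t$-free. For a piece $(W,X,U)$, write $A=W\setminus X$ and $T=A\setminus U$. Let $\mathcal P_{uv}$ be the set of induced $u$–$v$ paths in $G[A]$, allowing $u=v$. These sets can be listed in time $n^{O(t)}$.

Let $C$ be a component of $G[A]$. Define a *random path* by choosing $u,v\in C$ independently and uniformly, and then a uniform member of $\mathcal P_{uv}$. Let $\mu(x)$ be the probability that the random path contains $x$, and write $\mu(Y)=\sum_{x\in Y}\mu(x)$. Then $\mu(A)\le t$, and $\mu$ is computable in polynomial time. Put $\varepsilon=1/(2t^3)$.

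The next proof uses random paths in a way similar to the induced-minor embedding argument of Korhonen and Lokshtanov [11].

**Lemma 12.** There is a vertex $x$ satisfying one of the following:

- (a) $x\in U$ and $\mu(N[x]\cap U)\ge\varepsilon$;
- (b) $x\in U$ and $\mu(N[x]\cap T)\ge\varepsilon$;
- (c) $x\in T$ and $\mu(N[x]\cap T)\ge\varepsilon$.

*Proof.* Say that two paths *touch* if they intersect or are adjacent. Choose $u_0,\dots,u_t\in C$ independently and uniformly. Then choose each $R_i\in\mathcal P_{u_{i-1}u_i}$ independently and uniformly, for $1\le i\le t$.

Some $R_i$ and $R_j$ with $|i-j|\ge2$ must touch. Suppose not. Label each vertex of the union of the paths with the index of a path containing it, giving $u_0$ label $1$ and $u_t$ label $t$. Labels of adjacent vertices differ by at most one. So a shortest $u_0$–$u_t$ path in the subgraph induced by the union has at least $t$ vertices. This contradicts $P_t$-freeness.

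When $|i-j|\ge2$, the paths $R_i$ and $R_j$ are independent random paths. By the union bound, two independent random paths therefore touch with probability at least $2/t^2$.

Put $e(Y,Y')=\sum_{x\in Y}\mu(x)\,\mu(N[x]\cap Y')$, which is symmetric in $Y$ and $Y'$. Then
$$e(U,U)+2e(U,T)+e(T,T)=e(A,A)\ge 2/t^2 .$$
So one of $e(U,U)$, $e(U,T)$, $e(T,T)$ is at least $1/(2t^2)$. The lemma follows from $\mu(A)\le t$. ∎

**Algorithm.** The input is a piece $(W,X,U)$ and a number $\nu\ge|A|$. The output is a complete table. We start with $(V(G),\{r\},U)$ and $\nu=n$.

If $A=\emptyset$, return $\{\emptyset\}$.

If every component $A_j$ of $G[A]$ has at most $\nu/2$ vertices, solve each piece $(X\cup A_j,X,U\cap A_j)$ with parameter $\nu/2$, and glue the tables.

Otherwise apply Lemma 12 to the component $C$ with $|C|>\nu/2$. For the resulting vertex $x$, define
$$\Pi_{\rm take}=(W\setminus\{x\},\,X,\,U\setminus N[x]),\qquad \Pi_{\rm forbid}=(W,\,X,\,U\setminus\{x\}),$$
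$$\Pi_{\rm absorb}=\bigl(W,\ X\cup\{x\}\cup(N(x)\cap T),\ U\setminus\{x\}\bigr).$$
Make the following recursive calls, with the same $\nu$.

| Case | Successful call | Other call |
|---|---|---|
| (a) | $\Pi_{\rm take}$ | $\Pi_{\rm forbid}$ |
| (b) | $\Pi_{\rm absorb}$ | $\Pi_{\rm take}$ |
| (c) | $\Pi_{\rm absorb}$ | none |

When $x\in U$, the solutions containing $x$ are obtained by adding $x$ to the solutions of $\Pi_{\rm take}$, with unchanged signatures. The solutions avoiding $x$ are those of $\Pi_{\rm forbid}$. A complete table for $\Pi_{\rm absorb}$ gives one for $\Pi_{\rm forbid}$ by shrinking the boundary. So in each case we obtain a complete table.

**Running time.** Let $\ell(x)$ equal $2$ on $U$, $1$ on $T$, and $0$ elsewhere. Define
$$m_{uv}=\sum_{P\in\mathcal P_{uv}}\ \sum_{x\in P}\ell(x),\qquad \Phi=\sum_{u,v\in A}\ln(1+m_{uv}).$$
Then $0\le\Phi=O(\nu^2\log n)$.

In every call in the table, $A$ does not grow, no value of $\ell$ increases, and $\ell(x)$ decreases. In particular, no $m_{uv}$ increases.

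In a successful call, $\ell$ decreases on a set $Y$ with $\mu(Y)\ge\varepsilon$. For $u,v\in C$, the number $m_{uv}$ then drops by at least $\sum_{P\in\mathcal P_{uv}}|P\cap Y|$. Also $1+m_{uv}\le2t|\mathcal P_{uv}|$, since each path has at most $t-1$ vertices. Using $\ln a-\ln b\ge(a-b)/a$, we see that $\Phi$ drops by at least
$$\sum_{u,v\in C}\frac{\sum_{P\in\mathcal P_{uv}}|P\cap Y|}{2t\,|\mathcal P_{uv}|}=\frac{|C|^2\mu(Y)}{2t}\ge\frac{\nu^2}{16t^4}.$$

Call a maximal subtree of the recursion with constant $\nu$ a *phase*. A downward path within a phase has at most $2n$ calls, of which $O(\log n)$ are successful. So a phase has $n^{O(\log n)}$ nodes. Each of its leaves starts at most $n$ phases with $\nu$ halved. The whole recursion therefore has $n^{O(\log^2n)}$ nodes.

The boundary changes only in calls to $\Pi_{\rm absorb}$. These calls are successful, and each adds a connected set to $X$. Thus $G[X]$ always has $k=O(\log^2n)$ components. Every table has at most $k^k\le n^{O(\log^2n)}$ entries. The total time is $n^{O(\log^2n)}$. ∎
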